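\documentclass[prb,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{How accurately can the mode-coupling exponent parameter\\
be learned from a single correlation function?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the accuracy with which the critical parameters of the
mode-coupling theory can be extracted from one correlation function
known over a limited time range. Numerical tests have found schematic
fits reliable except for the exponent parameter $\lambda$, which is
spoiled by corrections of relative order $\ep^{1/2}$ at a distance
$\ep$ from the transition. Our aim is to remove this exception. For any
finite set of overdamped mode-coupling equations near a generic
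transition, we first prove the critical decay law, the $\beta$ scaling
law and two-sided von Schweidler bounds, without assuming an asymptotic
expansion. Then we show that each observable obeys a closed equation in
which the leading corrections reduce to two coefficients. Finally, we
prove that a linear least-squares fit of this equation to a single
curve gives $\lambda$ with an error of order $\ep$, and that no method
can guarantee a smaller order from such a curve. The same estimate
bounds the errors of a schematic analysis in terms of its misfit.
\end{abstract}
\maketitle

\section{Introduction}

Over the four decades that have followed its formulation
\cite{leu,bgs}, the mode-coupling theory (MCT) of the glass transition
has been confronted with many experiments and simulations \cite{book}.
These tests largely rest on asymptotic laws whose exponents and scaling
function are fixed by one number, the exponent parameter $\lambda$
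\cite{got85}.

Measuring this number is difficult. Data are taken at a finite distance
$\ep$ from the transition, and the leading corrections to the $\beta$
scaling law have relative order $\ep^{1/2}$ \cite{fra97,fuc98}. A fit
which ignores them can absorb them into a wrong value of $\lambda$
\cite{sci}. One may hope to do better with the schematic approach, in
which the fitting function is the full solution of one or two
mode-coupling equations \cite{alb,gv}.

This approach was examined by Krakoviack and Alba-Simionesco \cite{ka}.
They argued from the asymptotic laws that an observable $\phi_A$ gives
access to four parameters: the critical value $X_c$ of the control
variable, $\lambda$, the plateau height $f_A^c$ and an amplitude $H_A$.
Fitting spectra computed from the MCT for hard spheres, they recovered
three of these well, but found $\lambda\simeq0.68$ in place of $0.735$.
They concluded that none of the available methods determines $\lambda$
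precisely.

Later work has not closed the question. Correction terms can be
included in the fits \cite{gle}, and their effect can sometimes be
reduced by expanding the modulus instead of the susceptibility
\cite{spe}. We know of no error bound for these procedures, and
misleading apparent values of $\lambda$ are still reported, most
recently in a variant of the theory \cite{kim}. There is a static
formula for $\lambda$ \cite{cal}, but it involves six-point cumulants
and not the measured curve. An obstacle to any error bound is the
status of the asymptotic laws themselves. Existence, complete
monotonicity and long-time limits of the solutions are theorems
\cite{gs,fv,dgm}. As far as we know, the power laws and the scaling law
have only been derived by postulating an expansion and matching its
terms \cite{got85,fra97,jun}.

In this paper we address both problems for overdamped dynamics. Our main
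result is an explicit estimate $\hat\lambda$, computed from one curve
without knowledge of the underlying model, such that
\begin{equation}\label{main}
|\hat\lambda-\lambda|\le C\,(\ep+\eta\,\ep^{-1/2}),
\end{equation}
where $\eta$ bounds the error on the data. The bias of order
$\ep^{1/2}$ is absent, and the remaining order $\ep$ is optimal. The
models are defined in the next section. The asymptotic laws are proved
in Sec.~\ref{sec3}, and a closed equation for one observable is
obtained in Sec.~\ref{sec4}. Section~\ref{sec5} contains the proof of
Eq.~\eqref{main} and its consequences for schematic fits. We end with
the limits and perspectives of the method.

\section{Models and definitions}
\label{sec2}

We begin by fixing the class of equations and the meaning of our error
estimates. We consider $M$ correlators with $\phi_q(0)=1$ and
\begin{equation}\label{mct}
\tau_q\dot\phi_q+\phi_q+m_q*\dot\phi_q=0,\qquad
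m_q(t)=F_q(V;\phi(t)),
\end{equation}
where $(u*v)(t)=\int_0^tu(s)v(t-s)\,ds$. The $F_q$ are polynomials with
non-negative coefficients, and $V$ collects these coefficients and the
times $\tau_q>0$. This is the form of the hard-sphere equations of
Ref.~\onlinecite{ka} and of the schematic model fitted to them.

We use the following results of G\"otze and Sj\"ogren \cite{gs}. The
solution is unique and depends continuously on $V$ on bounded time
intervals. Each $\phi_q$, hence each $m_q$, is completely monotone:
its derivatives alternate in sign. The long-time limit $f$ is the
largest solution of $f_q/(1-f_q)=F_q(V;f)$.

The correlators are divided into a core and a possibly empty set of
probes, which do not enter the memory functions of the core. From now
on, $f$ is the long-time limit at a point $V^c$, derivatives of $F$ are
taken at $(V^c;f)$, and $S_{qk}=(1-f_q)^2\partial_kF_q$. We assume that
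$0<f_q<1$, that the core block of $S$ is irreducible with spectral
radius one, and that the probe block $S'$ has spectral radius less than
one. By the Perron-Frobenius theorem, $1$ is a simple eigenvalue of
$S$. Its right and left eigenvectors $h$ and $\ell$ are positive on the
core, and $\ell$ vanishes on the probes. With the usual conventions,
\begin{equation}\label{norm}
\ell\cdot h=\sum_q\frac{\ell_qh_q^2}{1-f_q}=1,\qquad
\lambda=\frac12\sum_q\ell_q(1-f_q)^2F_q''[h,h].
\end{equation}
We call $V^c$ a generic transition point if in addition
$1/2\le\lambda<1$. This is the standard setting of the theory
\cite{fra97,book}. An example is the F$_{12}$ model
$F=v_1\phi+v_2\phi^2$, with
\begin{equation}\label{f12}
v_1^c=(2\lambda-1)/\lambda^2,\quad v_2^c=1/\lambda^2,\quad
f=1-\lambda,\quad h=\lambda.
\end{equation}
Both second correlators used in Ref.~\onlinecite{ka} are allowed as
probes when their plateau is positive, since they have $S'=0$ and
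$S'=1-f_1$.

The distance of a liquid state $V$ to the transition is minus the
separation parameter,
\begin{equation}
\ep=-\sum_q\ell_q\sigma_q,\qquad
\sigma_q=(1-f_q)^2[F_q(V;f)-F_q(V^c;f)].
\end{equation}
We let $V^c$ range over a compact set $\mathcal K$ of generic transition
points on which $f$ is continuous. The pair $(V,V^c)$ is
\emph{admissible} if $|V-V^c|\le C_0\ep$, which expresses that the
transition is approached transversally. An observable is
$\phi_A=P(V;\phi)$, where $P$ is any smooth function, whose parameters
may be included in $V$. We put $f_A^c=P(V^c;f)$ and assume that
$h_A=\sum_qh_q\partial_qP$ does not vanish. Composite schematic
correlators are thus covered, with any amplitude and background.

The exponents $a,b>0$ are defined by
$\Lambda(a,a)=\Lambda(-b,-b)=\lambda$, where
\begin{equation}
\Lambda(\mu,\mu')=\frac{\Gamma(1-\mu)\Gamma(1-\mu')}{\Gamma(1-\mu-\mu')}
=\exp\left[-\int_0^\infty
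\frac{(e^{\mu s}-1)(e^{\mu's}-1)}{s(e^s-1)}\,ds\right]
\end{equation}
for $\mu,\mu',\mu+\mu'<1$. The second form follows from Malmst\'en's
formula for $\ln\Gamma$. It shows that $\Lambda$ decreases strictly with
$|\mu|$ and $|\mu'|$ when they have the same sign, and that $b>a$. Since
$\lambda\ge1/2$, one has $a<2/5$. We write
\begin{equation}
\delta(t)=(1+t)^{-a},\qquad t_\ep=\ep^{-1/(2a)},
\end{equation}
with $t_\ep=\infty$ at $\ep=0$. For a fixed $K$, a
\emph{$\beta$ window} is an interval $[t_1,t_2]$ contained in
$[t_\ep/K,Kt_\ep]$ with $t_2\ge2t_1$. Its width in decades stays
bounded as $\ep\to0$, and its position need not be tuned.

All statements concern admissible pairs with small enough $\ep$. The
positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only
on $\mathcal K$, $P$, $C_0$ and $K$, and may change from line to line.
We write $u\asymp v$ for $cv\le u\le Cv$.

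\section{Validity of the asymptotic laws}
\label{sec3}

In this section, we obtain the asymptotic laws, and the bounds needed
later, from the equations of motion. We use the symmetric bilinear form
\begin{equation}\label{delta}
\Delta[u,v](t)=\iint_{s,s'<t<s+s'}\dot u(s)\dot v(s')\,ds\,ds'
=-\int_0^t\dot u(s)[v(t-s)-v(t)]\,ds=uv-\frac{d}{dt}(u*v)
\end{equation}
and its primitive
\begin{equation}\label{W}
W[u,v](t)=\int_0^tuv\,ds-u*v
=\frac12\int_0^t[u(s)-u(t-s)][v(s)-v(t-s)]\,ds.
\end{equation}
Both vanish if $u$ or $v$ is constant. Equation~\eqref{mct} becomes
\begin{equation}\label{R}
R_q\equiv\phi_q-(1-\phi_q)F_q(V;\phi)
=\Delta[m_q,\phi_q]+\tau_q|\dot\phi_q|\ge0.
\end{equation}
For one correlator this inequality is familiar from spherical spin
glasses \cite{chs,dgm}. We set $\D[u,v]=\Delta[u,v]-(1-\lambda)uv$ and
$\D[u]=\D[u,u]$, so that G\"otze's $\beta$ equation in the liquid
\cite{got85} is $\D[g]=1$, and
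\begin{equation}\label{pow}
\D[t^{-\mu},t^{-\mu'}]=[\lambda-\Lambda(\mu,\mu')]\,t^{-\mu-\mu'}.
\end{equation}

Three rules follow from Eq.~\eqref{delta}.

(a) If $u,v$ are non-increasing, $u\ge v$ on $(0,t)$ and $u(t)=v(t)$,
then
\[
\D[u](t)-\D[v](t)=\int_0^t|\dot u(s)+\dot v(s)|\,(u-v)(t-s)\,ds\ge0.
\]
The inequality is strict if one derivative is everywhere negative and
$u\not\equiv v$ on $(0,t)$.

(b) Replacing $u$ by a function $v$ which differs from it only below
$s_0$ changes $\D[u](t)$, for $t\ge2s_0$, by at most
$2\sup_{[t/2,t]}|\dot u|\int_0^{s_0}s|\dot u-\dot v|\,ds$. We say that
$u$ is \emph{frozen} below $s_0$ when $v=u(s_0)$ there.

(c) If $|\dot u|\le(1+t)^{-1-\mu}$ and $|\dot v|\le(1+t)^{-1-\mu'}$
with $0<\mu,\mu'<1$, then
$|\Delta[u,v]|\le C(1+t)^{-\mu-\mu'}$. Indeed the double integral
converges for pure powers and is then homogeneous.

Rule (a) lets us use the classical method of barriers. If $U$ starts
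above a function $G$, and if $\D[U]<\D[G]$ would hold at any contact,
then $U$ stays above $G$. Lower barriers work in the same way.

We first reduce the core to one function. The projection on $\ell$ is
standard \cite{got85}. The additional observation is that positivity
turns it into estimates valid at all times. Let $w$ be the core part of
$\phi-f$, let $G=\ell\cdot w$, and put
\[
d(t)=|w(t/2)|+|w(t)|+\ep,\qquad
E(t)=|\dot G(t)|+\int_0^td(s)|\dot G(s)|[G(t-s)-G(t)]\,ds.
\]

\begin{lemma}\label{l1}
For all $t\ge0$,
\begin{gather}
|\dot G|+|w-hG|\le C(|w|^2+\ep),\label{fact}\\
\D[G]=\ep+O(|w|^3+\ep|w|+E).\label{red}
\end{gather}
\end{lemma}

\pf Taylor expansion of the polynomial $R_q$ gives
\begin{equation}\label{tay}
(1-f_q)R_q=[(1-S)w]_q\Big(1-\frac{w_q}{1-f_q}\Big)+\frac{w_q^2}{1-f_q}
-\frac{(1-f_q)^2}{2}F_q''[w,w]-\sigma_q+O(|w|^3+\ep|w|).
\end{equation}
Hence $\sum_q\ell_q(1-f_q)R_q=O(|w|^2+\ep)$. All terms are non-negative,
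so each $R_q$ of the core obeys this bound, and so do $|\dot\phi_q|$ and
$(1-S)w$. Since $1-S$ is invertible on the kernel of $\ell$,
Eq.~\eqref{fact} follows. Inserting it in Eq.~\eqref{tay} gives
\begin{equation}\label{proj}
\sum_q\ell_q(1-f_q)R_q=(1-\lambda)G^2+\ep+O(|w|^3+\ep|w|).
\end{equation}

Next let $\psi_q=-\dot\phi_q$ and $n_q=-\dot m_q$. The derivative of
Eq.~\eqref{mct} is $[1+m_q(0)]\psi_q=n_q*\psi_q+\tau_q|\dot\psi_q|$.
Splitting the convolution at $t/2$, we get
\begin{multline}\label{psi}
[1+m_q(t/2)]\psi_q(t)-[1-\phi_q(t/2)]n_q(t)=\tau_q|\dot\psi_q(t)|\\
+\int_0^{t/2}\big\{n_q(s)[\psi_q(t-s)-\psi_q(t)]
+\psi_q(s)[n_q(t-s)-n_q(t)]\big\}\,ds\ge0.
\end{multline}
On the core, the left side is
$[(1-S)\psi]_q/(1-f_q)+O(d|\dot G|)$. The components of $(1-S)\psi$ are
thus bounded below by $-Cd|\dot G|$. Their sum with weights $\ell_q$
vanishes, so they are $O(d|\dot G|)$. Therefore
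\[
\psi_q=|\dot G|\,[h_q+O(d)],\qquad
n_q=|\dot G|\,[h_q(1-f_q)^{-2}+O(d)].
\]
By Eqs.~\eqref{delta} and \eqref{R},
$R_q=h_q^2(1-f_q)^{-2}\Delta[G,G]+O(E)$. With Eqs.~\eqref{norm} and
\eqref{proj}, this is Eq.~\eqref{red}. \epf

We can now determine the size of $G$ and include the probes.

\begin{lemma}\label{l2}
One has $G\le C\delta$ for all $t$, and $G\ge c\delta$ for
$t\le ct_\ep$. For $t\le Kt_\ep$,
\begin{gather}
|G|+(1+t)|\dot G|\le C\delta,\qquad \D[G]=\ep+O(\delta^3),\label{bnd}\\
\phi_q=f_q+h_qG+k_qG^2+k_q'+O(\delta^3),\qquad q=1,\dots,M,\label{exp}
\end{gather}
where $k_q$ depends only on $V^c$, and $k_q'=O(\ep)$ is independent of
time.
\end{lemma}

\pf \emph{First step: rough powers.} At $\ep=0$ one has $w\ge0$, and
Eq.~\eqref{fact} gives $|\dot G|\le CG^2$, hence $G\ge c/(1+t)$. Thus
\[
J(t)=\int_0^ts|\dot G(s)|\,ds=\int_0^t[G(s)-G(t)]\,ds
\]
increases to infinity while $w$ decreases to zero. By Dini's theorem
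both limits are uniform on $\mathcal K$. Values at any fixed time change
little for small $\ep$.

Start from a fixed time at which $|w|$ is small, and before which
$G\ge c$. From $|w|\le C(|G|+\ep+|w|^2)$ and continuity in $t$, there is
$c_0>0$ such that
\begin{equation}\label{wG}
|w|\le C(|G|+\ep)\quad\text{as long as}\quad G\ge-c_0.
\end{equation}
By convexity, $[G(t-s)-G(t)]/s$ increases with $s$ and is at least
$|\dot G(t)|$. Its integral against $dJ(s)$ is $\Delta[G,G]$. For any
non-increasing $\bar d\ge d$ on $[0,t]$, Chebyshev's integral inequality
then gives
\begin{equation}\label{cheb}
E(t)\le\frac{1+\int_0^t\bar d\,dJ}{J(t)}\,\Delta[G,G](t).
\end{equation}

Let $t^*\le\infty$ be the zero of $G$. Before $t^*$ we may take
$\bar d(s)=C[G(s/2)+\ep]$. For $t\ge T_1$ the ratio in
Eq.~\eqref{cheb} is at most $\bar d(T_1)+C[1+J(T_1)]/J(t)$, which can
be made arbitrarily small. So for each $\omega>0$ there is $T$ such
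that, for small $\ep$,
\[
|\D[G]-\ep|\le\omega(G^2+\ep),\qquad T\le t\le t^*.
\]
By Eq.~\eqref{pow}, $U=Lt^{-5a/6}$ obeys $\D[U]\le-cU^2$. It is an
upper barrier if $\omega$ is small and $L$ is so large that $U>G$ up to
$T$. Likewise $U=Lt^{-17a/16}$, frozen below $1$, obeys
$\D[U]\ge cU^2$ at large times by rule (b). It is a lower barrier at
$\ep=0$ if $L$ is small. Hence
\begin{equation}\label{rough}
G\le C\delta^{5/6},\qquad G|_{\ep=0}\ge c\,\delta^{17/16}.
\end{equation}

\emph{Second step: the exact power.} Convexity gives
$t|\dot G(t)|\le2[G(t/2)-G(t)]$. Before $t^*$, Eq.~\eqref{rough} and
rule (c) thus give $E\le C(\delta^{5/2}+\ep\delta^{5/3})$. For a
suitable $T$,
\begin{equation}\label{two}
-Ct^{-5a/2}\le\D[G]\le Ct^{-5a/2}+2\ep,\qquad T\le t\le t^*.
\end{equation}
Take $U_\pm=L(t^{-a}\mp t^{-5a/4})$, with $U_+$ frozen below its maximum
and $U_-$ frozen below $1$. By Eq.~\eqref{pow} and rule (b),
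$\mp\D[U_\pm]\ge cL^2t^{-9a/4}$ beyond a time independent of $L$. For
large $L$, $U_+$ is an upper barrier, so $G\le C\delta$.

For the lower bound we use
\begin{equation}\label{tilde}
\tilde U=[U_-^2-2\ep/(1-\lambda)]^{1/2}.
\end{equation}
It decreases at least as fast as $U_-$, so
$\D[\tilde U]\ge\D[U_-]+2\ep$. This exceeds the right side of
Eq.~\eqref{two} beyond $T_L=CL^{-8/a}$. Up to $T_L$,
Eq.~\eqref{rough} gives $G|_{\ep=0}\ge cL^{1/2}\delta$, which exceeds
$2U_-$ if $L$ is small. We fix such an $L$. For small $\ep$, $\tilde U$
is then a lower barrier as long as it is positive. This proves
$G\ge c\delta$ for $t\le ct_\ep$.

At $t=ct_\ep$ one has $G>0$ and $|\dot G|\le C\ep^{1/2}/t_\ep$.
Convexity gives $G\ge-C\ep^{1/2}$ up to $Kt_\ep$. Since
$\ep\le C\delta^2$ in this range, Eq.~\eqref{bnd} follows from
Eqs.~\eqref{red} and \eqref{wG} and rule (c).

\emph{Third step: the probes.} Let $w'$ be the probe part of $\phi-f$.
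For a probe,
\[
(1-f_q)R_q=[(1-S')w']_q+O(\delta+|w'|^2).
\]
As $R_q\ge0$ and $(1-S')^{-1}$ has non-negative entries,
\begin{equation}\label{probe}
w_q'\ge-C(\delta+|w'|^2),\qquad
|w'|\le C\Big(\sum_qR_q+\delta+|w'|^2\Big).
\end{equation}
The first inequality and the monotonicity of $w'_q$ show that $|w'|$,
once small at a large fixed time, stays small up to $Kt_\ep$. By
Eq.~\eqref{W},
\[
\int_0^tR_q=W[m_q,\phi_q]+\tau_q(1-\phi_q)
\le C+C\int_0^t(\delta^2+|w'|^2).
\]
Integrating the second inequality of Eq.~\eqref{probe} and absorbing
the quadratic term, we find $\int_0^t|w'|\le Ct\delta(t)$. Monotonicity
gives $w'_q\le C\delta$, and the first inequality then gives
$|w'|\le C\delta$.

By complete monotonicity, the $j$th derivatives ($j=1,2$) of all
$\phi_q$ and $m_q$ are now $O(\delta/(1+t)^j)$. The right side of
Eq.~\eqref{psi} is therefore $O(\delta^2/(1+t))$ for every $q$, and so
is $\psi_q-h_q|\dot G|$. Rule (c) and Eq.~\eqref{bnd} yield
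\[
R_q=h_q^2(1-f_q)^{-2}[(1-\lambda)G^2+\ep]+O(\delta^3).
\]
We insert this in Eq.~\eqref{tay}, written for all correlators. It
first gives $\phi-f=hG+O(\delta^2)$. It then shows that
$(1-S)(\phi-f)$ is a fixed vector times $G^2$, plus a constant of order
$\ep$, plus $O(\delta^3)$. Inversion on the kernel of $\ell$ gives
Eq.~\eqref{exp}. \epf

Lemma~\ref{l2} provides scaling limits. Consider
$G_n(s)=t_n^aG(t_ns)$ with $t_n\to\infty$, either at $\ep=0$ or with
$t_n=t_\ep$. On bounded intervals $|G_n|+s|\dot G_n|\le Cs^{-a}$, and
$-\dot G_n$ is completely monotone. A subsequence thus converges with
its derivatives, locally uniformly in $s>0$, even if $V^c$ varies in
$\mathcal K$. The limit $g$ is analytic and decreasing, with
$g\asymp s^{-a}$ near zero. By dominated convergence, $\D[g]=0$ in the
first case. In the second,
\begin{equation}\label{lim}
\D[g]=1,\qquad g(s)\to-\infty\quad(s\to\infty).
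\end{equation}
Indeed $\Delta[g,g]\ge1$ implies $W[g,g](s)\ge s$, whereas a finite
limit of $g$ would give $W[g,g]=o(s)$ by Eq.~\eqref{W}.

These facts are all that Secs.~\ref{sec4} and \ref{sec5} require. With
a few more barriers, they give the asymptotic laws themselves.

\begin{theorem}\label{t1}
Fix a generic transition point. There is $t_0>0$ such that:

(i) At the transition, $t^a[\phi_A(t)-f_A^c]\to h_At_0^a$ as
$t\to\infty$.

(ii) The equation $\D[g]=1$ has exactly one solution $g_\lambda$ with
$-\dot g_\lambda$ completely monotone and $s^ag_\lambda(s)\to1$ at zero.
As $\ep\to0$, locally uniformly in $s>0$,
\[
\ep^{-1/2}[\phi_A(t_0t_\ep s)-f_A^c]\to h_Ag_\lambda(s).
\]

(iii) With $t'_\ep=\ep^{-1/(2a)-1/(2b)}$, the core correlators obey
$f_q-\phi_q(t)\asymp(t/t'_\ep)^b$ for $Ct_\ep\le t\le ct'_\ep$.
\end{theorem}

\pf By Eqs.~\eqref{fact}, \eqref{exp} and \eqref{wG}, it suffices to
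treat $G$. At $\ep=0$, let $L_0=\limsup t^aG(t)$, and choose $t_n$ along
which this value is approached. A limit $g$ of $G_n$ lies below
$L_0s^{-a}$ and touches it at $s=1$. Both functions solve $\D=0$, so
they coincide on $(0,1]$ by the strict form of rule (a).

For small $\omega$ and $s_0$, define
\[
U_\pm(s)=L_0s^{-a}[1\pm2\omega\mp\omega(s_0/s)^{a/4}],\qquad s\ge s_0.
\]
Below $s_0$ we freeze $U_-$, and we continue $U_+$ as
$U_+(s_0)+C(s^{-a}-s_0^{-a})$ with $C$ large. Then $U_-<G_n<U_+$ on
$(0,1]$ for large $n$. By Eq.~\eqref{pow} and rule (b), for $s\ge1$,
\[
\mp\D[U_\pm]\ge c\,\omega s_0^{a/4}s^{-9a/4}-Cs_0^{1-a}s^{-1-a}.
\]
We fix $s_0$ so small that the second term is less than half the first.
By Eq.~\eqref{bnd}, $\D[G_n]=\ep t_n^{2a}+O(t_n^{-a}s^{-3a})$. We fix
$n$ so large that this error is less than $|\D[U_\pm]|$. With $t_n$
fixed, the inequalities on $(0,1]$ persist for small $\ep>0$. We now use
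$U_+$ as an upper barrier, and $U_-$ as a lower one after modifying it
as in Eq.~\eqref{tilde}, with $\ep t_n^{2a}$ in place of $\ep$. This
gives
\[
(1-2\omega)^2L_0^2-\frac{2\ep t^{2a}}{1-\lambda}
\le[t^aG(t)]^2\le(1+2\omega)^2L_0^2,\qquad t_n\le t\le ct_\ep.
\]
Since $\omega$ is arbitrary, (i) holds with $t_0^a=L_0$, and every limit
in Eq.~\eqref{lim} obeys $s^ag(s)\to L_0$ at zero.

Let $g_1,g_2$ be two solutions with this behavior, and let $\rho>1$. The
function $g_2(\rho s)$ also solves $\D=1$, and it lies below $g_1$ near
zero. The strict form of rule (a) forbids a first contact. Letting
$\rho\to1$ gives $g_2\le g_1$, and by symmetry $g_1=g_2$. This proves
(ii).

For (iii), let $\hat G(s)=\ep^{-1/2}G(t_\ep s)$. By (ii) and
Eq.~\eqref{lim}, $\hat G\le-1$ beyond some fixed $s_1$. For
$t\ge s_1t_\ep$ with $G(t)\ge-c_0$, we use Eq.~\eqref{cheb} with
$\bar d=C[\delta+|G(t)|]$. Lemma~\ref{l2} gives
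$J(t)\ge c\ep^{1/2}t_\ep$ and
$1+\int_0^t\delta\,dJ\le C\ep t_\ep+\ep^{1/2}J(t)$. Hence
$E\le C|G|\Delta[G,G]$. Decreasing $c_0$ if necessary,
Eq.~\eqref{red} becomes
\begin{equation}\label{late}
\D[\hat G]=1+O(\ep^{1/2}|\hat G|^3).
\end{equation}
Put $z=\ep^{1/2}s^b=(t/t'_\ep)^b$ and
$Y_\pm=s^b(1\pm s^{-a}\mp z^{1/2})$. Since
$\Lambda(-b,a-b)>\lambda>\Lambda(-b,-3b/2)$, Eq.~\eqref{pow} gives
\[
\mp\D[Y_\pm]\ge cs^{2b}(s^{-a}+z^{1/2})
\]
for $s\ge s_1$ and small $z$, provided $s_1$ is large. By rule (b) this
survives freezing $Y_-$ below $s=2$. Both functions are then
non-decreasing in the range considered.

For large $L$, $-LY_-$ lies below $\hat G$ up to $s_1$. At a later
contact, Eq.~\eqref{late} would give
$\D[\hat G]\le1+CL^3s^{2b}z<\D[-LY_-]$ as long as $z$ is below a small
constant. So $-LY_-$ is a lower barrier.

With $C$ large and $L'$ small, $U=Cs^{-a}-L'Y_+$ lies above $\hat G$ up
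to $s_1$. The cross term in $\D[U]$ is at most
$CL's^{b-a}\le\frac12+CL'^2s^{2b-2a}$. So
$\D[U]\le\frac12-cL'^2s^{2b}z^{1/2}$ if $s_1$ was chosen large,
independently of $L'$. At a contact, Eq.~\eqref{late} would give
$\D[\hat G]\ge1-CL'^3s^{2b}z>\D[U]$ for small $z$. So $U$ is an upper
barrier. Together with $\hat G\le-1$, the two barriers give
$-G\asymp z$. \epf

\section{A closed equation for a single observable}
\label{sec4}

An experiment measures $\phi_A$ and not $G$. We now eliminate all the
hidden correlators, keeping one order more than in the scaling law. That
two kinds of cubic terms occur at this order is known from formal
expansions \cite{fra97,abb}. What we need is an equation for the
measured function alone, with a controlled remainder. We allow the
signal to contain an unknown fast contribution.

\begin{theorem}\label{t2}
Let $x=\phi_A-f_A^c+r$, where $r$ is measurable and
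$|r|\le C_0\delta^3$. On a $\beta$ window,
\begin{equation}\label{closed}
W[x,x]+\zeta_AW[x,x^2]=\int_0^tp_A(x(s))\,ds+\theta x(t)+\theta_0
+O(\ep^2t_\ep),
\end{equation}
with
\begin{equation}\label{pA}
p_A(x)=h_A^2\ep+\kappa_Ax+(1-\lambda)x^2+\xi_Ax^3.
\end{equation}
The bounded coefficients $\zeta_A$ and $\xi_A$ depend only on $V^c$ and
$P$. The numbers $\kappa_A=O(\ep)$, $\theta=o(\ep t_\ep)$ and $\theta_0$
do not depend on $t$.
\end{theorem}

\pf Write $u\simeq v$ if
$u-v=\theta G+\theta_0+O(\ep^2t_\ep)$ on the window, with constants
$\theta_0$ and $\theta=o(\ep t_\ep)$. Note that
$\ep^2t_\ep=t_\ep^{1-4a}$ and $\ep t_\ep\to\infty$.

The primitive of an $O(\delta^4)$ function is $\simeq0$, because its
value at $t_1$ goes into $\theta_0$. If $u,v=O(\delta^2)$, then
$u*v=O(t_\ep^{1-4a})$ since $2a<1$, so $W[u,v]\simeq0$. If
$v=O(\delta^3)$, we write
\[
G*v=G(t)\int_0^{t_1/2}v+\int_0^{t_1/2}v(s)[G(t-s)-G(t)]\,ds
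+\int_{t_1/2}^tv(s)G(t-s)\,ds.
\]
The coefficient of $G(t)$ is $o(t_\ep^{1-2a})=o(\ep t_\ep)$. By
Eq.~\eqref{bnd}, the other terms are bounded by
$Ct_\ep^{-1-a}t_\ep^{2-3a}$ and $Ct_\ep^{-3a}t_\ep^{1-a}$. Thus
$W[G,v]\simeq0$. It follows that, if
$u=u_0+u_1G+u_2G^2+O(\delta^3)$ with bounded constant coefficients, and
similarly for $v$, then
\begin{equation}\label{rule}
W[u,v]\simeq u_1v_1W[G,G]+(u_1v_2+u_2v_1)W[G,G^2].
\end{equation}

By Eq.~\eqref{exp}, $\phi_q$, $m_q$ and $x$ have this form. Their
coefficients of $G$ and $G^2$ can be taken at $V^c$, because
$\ep G=O(\delta^3)$. Also $\tau_q(1-\phi_q)\simeq0$. Integrating
Eq.~\eqref{R} and using Eq.~\eqref{norm}, we obtain
\[
\int_0^t\sum_q\ell_q(1-f_q)R_q\,ds\simeq W[G,G]+\zeta W[G,G^2].
\]
The integrand is a polynomial in $w$, with constant term $\ep$ and
linear coefficients $O(\ep)$. By Eqs.~\eqref{proj} and \eqref{exp} it
equals $\ep+\kappa G+(1-\lambda)G^2+\xi G^3+O(\delta^4)$, with
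$\kappa=O(\ep)$. Here $\zeta$ and $\xi$ depend only on $V^c$.

It remains to change variables. We have
$x=x_0+h_AG+k_AG^2+O(\delta^3)$ with $x_0=O(\ep)$, so
\[
h_A^2G^2=x^2-2x_0x-2k_Ah_A^{-2}x^3+O(\delta^4).
\]
Equation~\eqref{rule} gives $W[x,x^2]\simeq h_A^3W[G,G^2]$ and
$W[x,x]\simeq h_A^2W[G,G]+2h_Ak_AW[G,G^2]$. In the terms $\kappa G$,
$\xi G^3$ and $\theta G$, one may replace $G$ by $x/h_A$ within the
stated error. Multiplication by $h_A^2$ yields Eq.~\eqref{closed}, with
\begin{equation}\label{zx}
\zeta_A=\frac{\zeta}{h_A}-\frac{2k_A}{h_A^2},\qquad
\xi_A=\frac{\xi}{h_A}-2(1-\lambda)\frac{k_A}{h_A^2}.
\end{equation}
\epf

The F$_{12}$ model offers a check. At the point \eqref{f12}, with
$x=\phi-f$, Eq.~\eqref{R} is exactly
\[
\Delta[x,x]+\Delta[x,x^2]=(1-\lambda)x^2+x^3+\lambda^2\tau\dot x,
\]
so that $\zeta_A=\xi_A=1$. Substituting
$x=\lambda(t_0/t)^a[1+\hat K(t_0/t)^a]$ gives
$2\hat K=\Gamma(1-a)^3/[\lambda\Gamma(1-3a)-\Gamma(1-a)\Gamma(1-2a)]$,
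which is the known correction amplitude \cite{spe}.

Equation~\eqref{closed} may be regarded as a schematic model common to
all systems and observables. It involves no choice of a memory function
and imposes no relation between $\lambda$ and $f_A^c$.

\section{Determination of the critical parameters}
\label{sec5}

We now turn to the analysis of data. The unknown coefficients enter
Eq.~\eqref{closed} linearly. As is customary in system identification,
we can therefore fit the equation instead of its solution.

Let $y(t)$ be the measured curve, known on $[0,t_2]$, and let
$u=y-y(t_1)$. We minimize
\begin{equation}\label{ls}
\int_{t_1}^{t_2}\Big\{W[u,u]+\chi W[u,u^2]-\int_0^tp(u(s))\,ds
-\theta u(t)-\theta_0\Big\}^2dt
\end{equation}
over the numbers $\chi,\theta,\theta_0$ and the polynomials $p$ of
degree at most three. This is a linear least-squares problem with seven
unknowns, and it uses no derivative of the data. If $u_*$ is the
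position of the local minimum of the fitted $p$, we define
\begin{equation}\label{est}
\hat\lambda=1-\frac{p''(u_*)}{2(1+2\chi u_*)},\qquad
\hat f=y(t_1)+u_*,\qquad
\hat\Sigma=\frac{2p(u_*)}{p''(u_*)}.
\end{equation}

\begin{theorem}\label{t3}
Let $[t_1,t_2]$ be a $\beta$ window, and suppose that
$|y-\phi_A|\le\eta+C_0\delta^3$ on $[0,t_2]$. If
$\nu=\ep+\eta\ep^{-1/2}$ is small enough, the estimates \eqref{est} are
uniquely defined and
\begin{equation}\label{err}
\hat\lambda=\lambda+O(\nu),\qquad
\hat f=f_A^c+O(\ep+\eta),\qquad
\hat\Sigma=\frac{h_A^2\ep}{1-\lambda}[1+O(\nu)].
\end{equation}
Moreover $\chi-\zeta_A$ and $p'''/6-\xi_A$ are $O(\nu\ep^{-1/2})$.
\end{theorem}

\pf We measure times in units of $t_\ep$ and $u$ in units of
$\ep^{1/2}$, and divide the braces of Eq.~\eqref{ls} by $\ep t_\ep$. A
bar denotes these reduced quantities. Since $\theta_0$ is free, we may
subtract from each non-constant function in the braces its value at
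$t_1$. The reduced signal obeys $|\bar u|\le Cs^{-a}$, which is square
integrable at zero. All these functions are then bounded on the window.
They change by $O(\nu)$ when the error of size $\eta$ is removed from
the data.

The key point is that the Gram matrix of the seven regressors has a
uniformly bounded inverse. Otherwise, along a sequence with $\nu\to0$,
we could extract a limit $g$ as in Eq.~\eqref{lim} for which the
regressors are linearly dependent on an interval. Define
\[
Q(s)=\Delta[g,g^2]-2g\Delta[g,g]
=\int_0^s|\dot g(s')|\,[g(s-s')-g(s)]^2ds'\ge0.
\]
We differentiate the linear relation and use
$\Delta[g,g]=1+(1-\lambda)g^2$. This gives
\begin{equation}\label{dep}
c_1\dot g+c_2Q=\Pi(g),
\end{equation}
where $\Pi$ has degree at most three and $c_1$, $c_2$, $\Pi$ are not
all zero. Complete monotonicity extends $g$ analytically to a sector
around the positive axis, with $|g|\le C|s|^{-a}$ near zero. The
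convolutions $g*g^j=s\int_0^1g(s\rho)g(s-s\rho)^jd\rho$, $j=1,2$, are
therefore analytic, and Eq.~\eqref{dep} holds for all $s>0$.

Near zero, $Q$ and $\Pi(g)$ are $O(s^{-3a})$. If $c_1\ne0$, integration
gives $g=O(s^{1-3a}+|\ln s|)=o(s^{-a})$, which is false. So $c_1=0$.
If $c_2\ne0$, then $\Pi/c_2$ is non-negative on the range of $g$, which
is the whole real line. Its degree is then at most two, so
$Q=O(s^{-2a})$. But the part $s'>s/2$ of the integral shows that
$Q\ge[g(s/2)-g(s)]^3$. Summing over dyadic intervals gives
$g=O(s^{-2a/3})$, which is false as well. So $c_2=0$, and then $\Pi=0$.
This contradiction proves the claim.

Next let $u_c=f_A^c-y(t_1)=O(\ep^{1/2})$. Up to the error $\eta$, the
function $u-u_c$ is an $x$ of Theorem~\ref{t2}, and
\[
W[u-u_c,(u-u_c)^2]=W[u,u^2]-2u_cW[u,u].
\]
With $N=1-2\zeta_Au_c$, the choice
\begin{equation}\label{true}
\chi=\zeta_A/N,\qquad p(u)=p_A(u-u_c)/N
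\end{equation}
and suitable $\theta$, $\theta_0$ therefore make the reduced braces
$O(\nu)$. By the claim, the fitted reduced coefficients differ from
these by $O(\nu)$. This proves the last statement of the theorem.

In reduced form, with $\bar x=\bar u-\bar u_c$, Eq.~\eqref{true} reads
\[
\bar\chi=\zeta_A\ep^{1/2}/N,\qquad
N\bar p=h_A^2+O(\ep^{1/2})\bar x+(1-\lambda)\bar x^2
+\xi_A\ep^{1/2}\bar x^3.
\]
The fitted polynomial thus has its local minimum at
$\bar x=O(\ep^{1/2}+\nu)$. At that point
$\bar p''=2(1-\lambda)/N+O(\nu)$ and $\bar p=h_A^2/N+O(\nu)$. Finally
$1+2\chi u_*=1/N+O(\nu)$, because $1+2\zeta_Au_c/N=1/N$. These relations
give Eq.~\eqref{err}. \epf

The other two parameters of Ref.~\onlinecite{ka} follow at once. Along a
smooth path crossing the transition transversally, the definition of
$H_A$ gives
\[
\frac{h_A^2\ep}{1-\lambda}
=H_A^2\left|\frac{X-X_c}{X_c}\right|[1+O(\ep)].
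\]
Take two curves whose distances are in a ratio close to two. The
straight line through their values of $\hat\Sigma(X)$ gives $H_A$ within
$O(\nu)$ and $X_c$ within $O(\ep\nu)$.

The gain over a leading-order analysis is real. Suppose that exact data
are fitted with $\chi=\theta=0$ and a quadratic $p$. Take an observable
with $\zeta_A=0$ and $\xi_A\ne0$, such as $\phi+\frac12(\phi-f)^2$ in
the F$_{12}$ model. The residual of the fit of $\int x^3$ is orthogonal
to $1$, $t$, $\int x$ and $\int x^2$, which form a Chebyshev system
because $x$ is monotonic. It thus has four zeros, and its derivative
vanishes at three values $x_1,x_2,x_3$ taken in the window. The estimate
of $\lambda$ is then shifted by
$-\xi_A(x_1+x_2+x_3)+o(\ep^{1/2})$. For a window placed before $ct_\ep$,
this is exactly of order $\ep^{1/2}$ by Lemma~\ref{l2}.

One may ask whether further terms would reduce the error again. They
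cannot, because a curve does not tell where the thermodynamic path will
meet the transition.

\begin{theorem}\label{t4}
Let $\mathcal K$ be an arc of the F$_{12}$ transition line and let $C_0$
be large. No estimate of $\lambda$ or $f^c$, even based on the exact
correlator at all times, has an error $o(\ep)$ uniformly over admissible
pairs.
\end{theorem}

\pf Take $\lambda$ inside the arc and $V=(v_1^c-\rho,v_2^c)$ with small
$\rho>0$. Relative to the point \eqref{f12}, the distance is
$\ep=\lambda(1-\lambda)\rho$. Relative to the transition point with
$\lambda'=\lambda+\rho$, it is
$\ep'=\lambda'(1-\lambda')\rho+(1-\lambda')\rho^2/\lambda^2$. Both pairs
are admissible and give the same correlator. Their exponent parameters
differ by $\rho$, and so do their plateaus. Any estimate is wrong by at
least $\rho/2\asymp\ep\asymp\ep'$ for one of them. \epf

We finally return to the schematic approach. Let $\phi_{\rm sch}$ be an
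observable of a schematic model in an admissible state, at a distance of
order $\ep$ from its own transition. Suppose that $[t_1,t_2]$ is a
$\beta$ window for both systems, and that
$|\phi_{\rm sch}-\phi_A|\le\eta+C_0\delta^3$ on $[0,t_2]$, with $\nu$
small. We apply Theorem~\ref{t3} twice to $y=\phi_{\rm sch}$, as exact
data for the schematic model and as imperfect data for the original one.
With constants depending on both families of models, this gives
\begin{subequations}\label{sch}
\begin{align}
|f^c_{\rm sch}-f_A^c|&\le C(\ep+\eta),\\
|\lambda_{\rm sch}-\lambda|&\le C(\ep+\eta\ep^{-1/2}),\\
|\zeta_{\rm sch}-\zeta_A|+|\xi_{\rm sch}-\xi_A|
&\le C(\ep^{1/2}+\eta\ep^{-1}).
\end{align}
\end{subequations}

The first two bounds show that all models which fit the same data
closely must agree, as was observed in Ref.~\onlinecite{ka}. They also
allow a given misfit to affect $\lambda$ more than the plateau, by a
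factor $\ep^{-1/2}$. This is consistent with the hard-sphere test of
that work. Its closest state has $\ep^{1/2}\simeq0.06$, and the reported
errors are $0.001$ to $0.005$ on the plateau and about $0.06$ on
$\lambda$.

The third bound extends the requirements on a minimal schematic model.
Those of Ref.~\onlinecite{ka} are that $\lambda$, $f_A^c$ and $H_A$ be
reproduced. A model which satisfies them but misses $\zeta_A$ or $\xi_A$
by a fixed amount necessarily leaves a misfit $\eta\ge c\ep$. A misfit
$O(\ep^{3/2})$, which guarantees $\lambda$ within $O(\ep)$, thus
requires that these two numbers be reproduced as well.

\section{Conclusion and perspectives}

This work had two purposes. The first was to prove the laws on which the
analysis of data relies. Positivity reduces the overdamped
mode-coupling equations to one scalar equation with a comparison
principle. From it follow the critical decay, the $\beta$ scaling law
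and, up to constant factors, the von Schweidler law with its time scale
$\ep^{-1/(2a)-1/(2b)}$.

The second was to determine the exponent parameter from a limited time
range. We have shown that the leading corrections can be measured and
removed with the same curve from which $\lambda$ is sought. The error
falls from order $\ep^{1/2}$ to order $\ep$, the best possible for one
curve. A nonlinear fit with all the corrections of
Ref.~\onlinecite{fra97} might formally be expected to reach this order.
The present fit is linear, needs no master function, and is proved to be
well posed on every $\beta$ window.

The limits of these results should be kept in mind. They concern the
ideal theory, on the liquid side, with finitely many overdamped
correlators. Inertial equations of motion and activated processes are
not covered. The full gain requires data accurate to order $\ep^{3/2}$.
We have not evaluated the constants and report no numerical test, so the
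improvement at a given distance remains to be measured. The constants
should be expected to be large for narrow windows.

The hard-sphere model and Brownian simulations are natural first
applications. They would also allow a further test of the theory: by
Eq.~\eqref{zx}, the measurable product $H_A[\xi_A-(1-\lambda)\zeta_A]$
must be the same for all observables of a given system.

\end{document}
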